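# The Single-Channel Regime across the Spectrum of a Random Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a given frequency, a long disordered waveguide transmits through one eigenchannel. We determine how far this holds at all frequencies of one sample, for a chain of isotropic multichannel scatterers of arbitrary strength. Without reciprocity, the ratio $\tau_2/\tau_1$ of the two largest transmission eigenvalues is exponentially small uniformly in frequency. With reciprocity, $\tau_2$ stays below a sharp exponential floor, so all transmission above that floor is single-channel. The ratio, however, does not become uniformly small, because the two eigenvalues nearly collide at exponentially narrow antiresonances. We derive the line shape of these events and prove that their positions and depths converge to a Poisson process as the sample grows. The probability that $\tau_2/\tau_1\le\varepsilon$ throughout a band tends to $\varepsilon^{\mu}$, where $\mu>0$ is proportional to the bandwidth and independent of the length.

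---

Multiple scattering scrambles a wave, but input and output remain connected by the transmission matrix $t$. In a waveguide with $N$ propagating modes, the eigenvalues $\tau_1\ge\tau_2\ge\dots$ of $tt^\dagger$ give the power carried by each transmission eigenchannel, and their sum is the transmittance $T$. Beyond the localization length these eigenvalues decay at different exponential rates [2,3], and the first one dominates [4]. Peña *et al.* [1] built a description of localized transport on this single-channel regime. From measurements and simulations they concluded that the dominant eigenchannel is formed by a localized mode or a necklace state, and that the sample acts as a one-dimensional system.

The theory behind this picture concerns one frequency chosen in advance. It does not control a whole spectrum, which has structure on exponentially fine scales. Ref. [1] checked numerically that $\tau_2<0.01$ across one spectrum. Shi and Genack [5] found comparable values of $\tau_1$ and $\tau_2$ between two modes of a weakly localized sample, and their modal analysis has since been developed further [6]. Real transmission zeros are known to be generic in reciprocal systems [7,8], but these are zeros of $\det t$ and concern the smallest eigenvalue. On the mathematical side, Gorodetski and Kleptsyn [9] showed that products of random $2\times2$ matrices lose their growth at exceptional parameters, through a cancellation between two parts of the product. Goldsheid and Sodin [10] studied such exceptional sets for multichannel operators. To our knowledge, none of this work decides whether a sufficiently long sample is single-channel throughout a band.

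Here we settle this question for the isotropic model of a waveguide. We prove single-channel bounds that hold at all frequencies simultaneously, and we obtain the limiting law of the exceptions.

## Results

**Model.** The sample consists of $n$ independent lossless scatterers with $N\ge2$ channels. They are separated by empty sections, each of which advances the phase by an amount $\theta$ proportional to the frequency. The transfer matrix is

$$M(\theta)=R_\theta g_n\cdots R_\theta g_1 . \tag{1}$$

For reciprocal scatterers, $g_i\in\mathrm{Sp}(2N,\mathbb R)$ acts on $\mathbb C^N\cong\mathbb R^{2N}$, the matrix $R_\theta$ is multiplication by $e^{i\theta}$, and reflectionless mode mixers form the group $K=\mathrm U(N)$. For nonreciprocal scatterers, $g_i\in\mathrm U(N,N)$, $R_\theta=\mathrm{diag}(e^{i\theta},e^{-i\theta})$ and $K=\mathrm U(N)\times\mathrm U(N)$.

The $g_i$ share one law, which is isotropic [2,3]: it is unchanged by left or right multiplication by $K$. It has a continuous, compactly supported density that is positive at the identity. We do not assume weak scattering.

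The singular values of $M$ are $e^{\pm x_a}$ with $0\le x_1\le\dots\le x_N$, and $\tau_a=1/\cosh^2x_a$. At fixed $\theta$ one has $x_a/n\to\gamma_a$, where $0<\gamma_1<\dots<\gamma_N$ [11]. We write

$$\Delta=x_2-x_1,\qquad \gamma=\gamma_2-\gamma_1 .$$

The spectrum has period $\pi$ in $\theta$. A probability is called *negligible* if it decays faster than every power of $n$.

**Single-channel transport at all frequencies.** Our first result holds for the entire spectrum of a sample.

**Theorem 1.** *Outside an event of negligible probability, the following bounds hold for all $\theta$:*

$$\tau_2/\tau_1\le \exp\left[-2\gamma n+C\sqrt n\,\ln^2 n\right]\quad\text{(nonreciprocal)}, \tag{2}$$

$$\tau_2\le \exp\left[-(\gamma_1+\gamma_2)n+C\sqrt n\,\ln^2 n\right]\quad\text{(reciprocal)}. \tag{3}$$

A nonreciprocal sample is therefore single-channel everywhere. A reciprocal sample is single-channel wherever $T$ greatly exceeds the floor (3). This floor lies exponentially below the typical transmittance $e^{-2\gamma_1n}$. The bound thus covers every resonance peak above the typical level, however narrow it is and however many modes form it.

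**Breakdown at antiresonances.** Let $f_n(\theta)$ be an $(N-1)\times(N-1)$ minor of the real matrix $M(\theta)$, taken between fixed isotropic subspaces (see Methods). We call its real zeros antiresonances, and denote their mean number in $[0,\pi)$ by $z_n$. Put $\rho=\exp(-20\ln^2n)$.

**Theorem 2.** *Let the scatterers be reciprocal.*

*(a) The limit $\zeta=\lim z_n/(\pi n)$ exists, and $0<\zeta\le(N-1)/\pi$.*

*(b) Each sample has a set of points $(\theta_p,y_p)\in[0,\pi)\times[0,\infty)$ that converges in law, as $n\to\infty$, to a Poisson process of intensity*

$$\frac{\zeta}{\gamma}\,d\theta\,dy . \tag{4}$$

*For each fixed $y$, the following holds with probability tending to one. Every frequency with $\Delta(\theta)\le y$ lies in the window $|\theta-\theta_p|\le\rho/2$ of a point with $y_p\le y+1$. Throughout each such window,*

$$\cosh\Delta(\theta)=[1+o(1)]\left[\cosh y_p+\frac{(\theta-\theta_p)^2}{w_p^2}\right],\qquad w_p=e^{-\gamma n/2+o(n)}. \tag{5}$$

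*The product $\tau_1\tau_2$ is constant there up to a factor $1+o(1)$, and equals $e^{-2(\gamma_1+\gamma_2)n+o(n)}$.*

Where $\Delta$ is bounded, equation (3) makes $x_1$ large, so $\tau_2/\tau_1=[1+o(1)]e^{-2\Delta}$. The void probability of the process (4) then gives our main result. For any band $I\subset[0,\pi)$ and $0<\varepsilon\le1$,

$$\boxed{\ \lim_{n\to\infty}\mathbb P\left(\max_{\theta\in I}\frac{\tau_2}{\tau_1}\le\varepsilon\right)=\varepsilon^{\mu},\qquad \mu=\frac{\zeta\,|I|}{2(\gamma_2-\gamma_1)}\ } \tag{6}$$

Lengthening a reciprocal sample therefore narrows the failures of the single-channel regime, but does not make them rarer or shallower. At the center of each failure, both $\tau_1$ and $\tau_2$ equal $e^{-(\gamma_1+\gamma_2)n+o(n)}$, so the exponent in (3) is sharp. Because the transmission is so low there, the absolute test $\tau_2<0.01$ of Ref. [1] cannot detect these events.

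**Origin of the breakdown.** The proof follows a simple picture. Cut the sample into a left part $A$ and a right part $B$. Normally the parameters $x_a$ of the two parts add in order. When one minor of the matrix joining the parts vanishes, the first two channels are cross-connected. The two lowest parameters then become approximately $x_1(A)+x_2(B)$ and $x_2(A)+x_1(B)$.

These sums coincide when the cut is near the middle. Moving the cut by one scatterer changes their difference by $2\gamma$ on average. Both signs of the difference contribute, which gives the intensity $\zeta/\gamma$. The balance condition resembles the one for resonant tunneling through a localized state [12], except that here two channels are balanced against each other.

In a reciprocal sample the minor is real, and a frequency sweep drives it through zero. In a nonreciprocal sample it is complex, and the sweep misses zero.

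In summary, the single-channel regime extends to the whole spectrum when reciprocity is broken. With reciprocity it holds outside a Poisson set of exponentially narrow windows, and its worst violation in a band obeys the law (6). These statements concern the lossless isotropic chain at fixed $N$. The density $\zeta$ is characterized as a limit, and we have not evaluated it in closed form.

## Methods

**Estimates at one frequency.** The constants $c,C>0$ do not depend on $n$ and may change from line to line. We use the scales

$$\ell=\ln^2n,\qquad h=\lceil\ell^3\rceil,\qquad b=\lceil\ell^6\rceil,\qquad \rho=e^{-20\ell}.$$

We describe the reciprocal case. The nonreciprocal case is needed only for (2) and uses the same definitions with complex exterior powers.

Let $J$ be multiplication by $i$, let $p_1,\dots,p_N$ be the standard basis of $\mathbb C^N$, and let $[\psi,\psi']=J\psi\cdot\psi'$ be the symplectic form. A *segment* $S$ is a product of consecutive factors of (1). Its polar form is $S=u_Se^{x(S)}v_S$ with $u_S,v_S\in K$, where $e^x$ stretches $p_a$ by $e^{x_a}$ and $Jp_a$ by $e^{-x_a}$.

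Put $X_r(S)=\ln\|\Lambda^rS\|=x_N+\dots+x_{N-r+1}$. Let $D_r$ be the minor with rows and columns $p_N,\dots,p_{N-r+1}$, with $X_0=0$ and $D_0=1$. A hat denotes $\Lambda^{N-1}$, and $e=p_N\wedge\dots\wedge p_2$. We take $f_n=D_{N-1}(M)=e\cdot\hat Me$. Note that

$$\Delta=2X_{N-1}-X_N-X_{N-2},\qquad x_2=X_{N-1}-X_{N-2},\qquad x_1+x_2=X_N-X_{N-2}. \tag{7}$$

The *junction* of a product $S_2S_1$ is $\kappa=v_{S_2}u_{S_1}$. Evaluating the leading matrix element of $\Lambda^r$ gives

$$\ln|D_r(\kappa)|\le X_r(S_2S_1)-X_r(S_1)-X_r(S_2)\le0 . \tag{8}$$

At fixed $\theta$, isotropy makes $\kappa$ Haar distributed and independent of $x(S_1)$ and $x(S_2)$.

We use Harish-Chandra's asymptotic theorem [13]. Let $H$ be the Iwasawa projection and $\lambda_0$ the half-sum of positive roots. For $\lambda$ in the open positive Weyl chamber,

$$e^{-(\lambda-\lambda_0)\cdot x}\int_Ke^{(\lambda-\lambda_0)\cdot H(e^x\kappa)}\,d\kappa$$

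has a finite limit as $x\to\infty$ along a ray inside the chamber. Here $\lambda_0=(1,2,\dots,N)$ in the reciprocal case and $(1,3,\dots,2N-1)$ in the nonreciprocal case. If $(\lambda-\lambda_0)\cdot x=\sum s_rX_r$, the normalized integrand tends to $\prod|D_r(\kappa)|^{s_r}$. With $\alpha=7/8$, Fatou's lemma gives

$$\mathbb E\prod_r|D_r(\kappa)|^{-\alpha}<\infty\ \ \text{(both cases)},\qquad \mathbb E|D_{N-1}(\kappa)|^{-2\alpha}<\infty\ \ \text{(nonreciprocal)}. \tag{9}$$

By isotropy, the logarithmic volume growth of a fixed isotropic $r$-plane along a segment of length $s$ is a sum of $s$ independent, identically distributed, bounded terms. It differs from $X_r$ by at most $\big|\ln|D_r|\big|$ of a Haar matrix. Hoeffding's inequality and (9) then give $\mathbb Ee^{-\Delta(S)/4}\le Ce^{-cs}$. They also show that at fixed $\theta$, up to negligible probability, all segments obey

$$|x_a(S)-\gamma_as|\le C\ell\sqrt s . \tag{10}$$

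If $s\ge h$, then $x_1$ and all gaps $x_{a+1}-x_a$ exceed $ch$. We call such a segment *deep*. Each of its powers $\Lambda^rS$, $r\le N$, has rank one up to a relative error $e^{-ch}$.

A cut through a segment of length $s$ is *$t$-stable* at $\theta$ if two conditions hold:

1. Any adjacent subsegments on the same side of the cut satisfy $X_r(S_2S_1)\ge X_r(S_1)+X_r(S_2)-t$ for all $r$.
2. Subsegments on its left satisfy $\|\hat Se\|\ge e^{-t}\|\hat S\|$, and those on its right satisfy $\|\hat S^{T}e\|\ge e^{-t}\|\hat S\|$.

By (8) and (9), this fails with probability at most $Cs^3e^{-\alpha t}$.

Suppose the cut is $t$-stable at $\theta_0$ and $s\le e^t$. Expand $\Lambda^rS(\theta)$ in the insertions $\Lambda^rR_{\theta-\theta_0}-1$. By condition 1, each insertion costs a relative factor of at most $Ce^t|\theta-\theta_0|$. For every subsegment on either side and all complex $|\theta-\theta_0|\le e^{-2t}$, this gives

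$$\|\Lambda^rS(\theta)-\Lambda^rS(\theta_0)\|\le Ce^{2t}|\theta-\theta_0|\,\|\Lambda^rS(\theta_0)\| . \tag{11}$$

By Cauchy's estimates, the relative first and second derivatives on half this disc are at most $Ce^{2t}$ and $Ce^{4t}$.

Finally, let $D(\theta)$ be any random function whose modulus at each $\theta$ is distributed as $|D_{N-1}(\kappa)|$. Markov's inequality and (9) give

$$\mathbb P\Big(\mathrm{Leb}\{\theta\in[0,\pi):|D(\theta)|\le e^{-33t}\}\ge e^{-20t}\Big)\le Ce^{-8t}. \tag{12}$$

**Counting frequencies by varying one phase.** Insert independent uniform phases $\varphi_j\in[0,\pi)$ after the scatterers. This leaves the law of the sample unchanged, and a frequency sweep becomes a translation along the diagonal of the torus of phases. The cut $j$ splits $M=BA$, where $A$ contains the first $j$ scatterers and the phase $\varphi_j$.

Let $\Sigma$ be a level set of $\Delta$ or of $x_2$ at a level $y>0$, or the zero set of $D_{N-1}$ of a segment. In each case $\Sigma$ lies in the zero set of an almost surely nonzero trigonometric polynomial, of degree at most $C$ in each $\varphi_j$. For the level sets, take $\prod_{a\ne a'}(\sigma_a-e^{2y}\sigma_{a'})$ or $\prod_a(\sigma_a-e^{2y})$, where the $\sigma_a$ are the eigenvalues of $M^\dagger M$.

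Let $\nu$ be the unit normal of $\Sigma$. To each point where the sweep meets $\Sigma$, assign a random cut $j$ with probability $|\nu_j|/\sum_i|\nu_i|$. By the area formula [14], lines in a direction $v$ meet $\Sigma$ with density $|\nu\cdot v|$. Applying this to the diagonal and to each coordinate direction gives, for any $\Phi\ge0$,

$$\mathbb E\sum_{\theta:\ \text{on }\Sigma}\Phi=\sum_j\mathbb E\sum_{\varphi_j:\ \text{on }\Sigma}q\,\Phi,\qquad q=\frac{|\sum_i\nu_i|}{\sum_i|\nu_i|}\le1 . \tag{13}$$

On the right, $\Phi$ is evaluated with cut $j$ at a fixed frequency, and the inner sum has at most $C$ terms. Consequently, if the events $\mathcal E_j$ do not depend on $\varphi_j$, the mean number of points whose cut satisfies $\mathcal E_j$ is at most $C\sum_j\mathbb P(\mathcal E_j)$.

Call a cut of the whole sample *good* if it is $\ell$-stable, all segments on either side obey (10), and its junction satisfies the following condition for every value of $\varphi_j$:

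- In the reciprocal case, $|D_{N-1}|<e^{-\ell}$ implies $|D_N|,|D_{N-2}|\ge e^{-\ell}$.
- In the nonreciprocal case, $|D_{N-1}|\ge e^{-\ell}$.

A violation persists, up to constants, on a phase interval of length $e^{-\ell}$. By (9), its probability is at most $Ce^{\ell-2\alpha\ell}$. Goodness does not depend on $\varphi_j$. Hence (13) shows that, up to negligible probability, *every point of $\Sigma$ met by the sweep has a good cut*.

**Proof of Theorem 1.** At a good cut of a nonreciprocal sample, equations (7), (8) and (10) give $\Delta\ge\gamma n-C\ell\sqrt n$.

At a good cut of a reciprocal sample there are two cases. If $|D_{N-1}|\ge e^{-\ell}$, then $x_2\ge\gamma_2n-C\ell\sqrt n$. Otherwise $|D_N|\ge e^{-\ell}$, and

$$2x_2\ge x_1+x_2\ge(\gamma_1+\gamma_2)n-C\ell\sqrt n .$$

A level slightly below these bounds therefore cannot be crossed at a good cut, so it is not crossed at all. By (10), the sample lies above that level at $\theta=0$. The theorem follows by continuity, using $\tau_2\le4e^{-2x_2}$ and $\tau_2/\tau_1\le4e^{-2\Delta}$. ∎

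From here on the sample is reciprocal.

**Density of antiresonances.** The mean $z_{n+m}$ is proportional to $\mathbb E\int_\Sigma|\sum_i\nu_i|$. Split the sum into its first $n$ and last $m$ terms and use the triangle inequality. Each resulting integral counts the zeros produced when only one part of the sample is swept. The other part then supplies a fixed isotropic boundary subspace, whose choice is immaterial by isotropy. Thus $z_{n+m}\le z_n+z_m$. Since $z_1\le N-1$, Fekete's lemma gives the existence of $\zeta$ and its upper bound.

For positivity, we show that each cut contributes at least $c$ to (13). Let $E_L=\mathrm{span}(p_2,\dots,p_N)$ and $E_R=JE_L$, and let $E^\circ$ denote the symplectic complement of $E$. Up to sign, $f_n$ is the determinant of the pairing $[E_R,ME_L]$.

At cut $j$, put $E^+=AE_L$ and $E^-=B^{-1}E_R$. Where the pairing has corank one, there are unit vectors

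$$\psi^+\in E^+\cap(E^-)^\circ,\qquad\psi^-\in E^-\cap(E^+)^\circ .$$

Propagate them to every cut $i$. Differentiating the determinant gives $\nu_i\propto\psi_i^+\cdot\psi_i^-$. The difference $\eta=\psi^--\psi^+$ lies in both $(E^+)^\circ$ and $(E^-)^\circ$.

For $i<j$, let $S$ be the segment between the two cuts and $E$ the image of $E_L$ at cut $i$. The volume growth of $S$ is the same on $E$ and on $E^\circ$. It is at least $|D|e^{X_{N-1}(S)}$, where $D$ is the minor of a Haar matrix independent of $x(S)$. Dividing by $e^{X_{N-2}(S)}$ and $e^{X_N(S)}$, respectively, shows that $S$ expands vectors of $E$ by at least $|D|e^{x_2(S)}$ and vectors of $E^\circ$ by at least $|D|e^{-x_1(S)}$. Hence

$$|\psi_i^+|\,|\eta_i|\le|\eta|\,L_i,\qquad L_i=e^{-\Delta(S)}D^{-2}.$$

For $i>j$ the same argument applies to $\psi^-$ and the inverse matrices. Put $L_j=1$ and $L=\sum_iL_i$. Since $\mathbb EL_i^{1/4}\le Ce^{-c|i-j|}$, we have $\mathbb EL^{1/4}\le C$ uniformly in $n$ and $j$.

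Let $P=\sum_{i\le j}|\psi_i^+|^2+\sum_{i>j}|\psi_i^-|^2$, so that $P\ge1$. Then

$$\sum_i\psi_i^+\cdot\psi_i^-\ge P-|\eta|L,\qquad\sum_i|\psi_i^+\cdot\psi_i^-|\le P+|\eta|L .$$

It follows that $q\ge1/3$ whenever $|\eta|L\le1/2$.

A Haar rotation at cut $j$ leaves $L$ unchanged. The relative position of $E^\pm$ is therefore uniform and independent of $L$. For $E^+=\mathrm{span}(p_2,\dots,p_N)$ and $E^-=\mathrm{span}(p_2,Jp_3,\dots,Jp_N)$, there is a simple zero in $\varphi_j$ with $\eta=0$. All nearby positions have a zero with $\eta$ as small as desired. Since $L$ is tight, a zero with $q\ge1/3$ occurs with probability at least $c$. Thus $z_n\ge cn$, which proves Theorem 2(a). ∎

**Line shape.** For the junction $\kappa$ at a cut, let $e'=p_N\wedge\dots\wedge p_3\wedge p_1$ and define

$$D=e\cdot\hat\kappa e,\qquad U=e\cdot\hat\kappa e',\qquad V=e'\cdot\hat\kappa e,\qquad\chi=\ln|U/V| .$$

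We exclude the negligible event in (12), with $t=\ell$, for the function $D(\theta)$ at each of the $n$ cuts.

**Lemma.** *Let a cut $j$ with $h\le j\le n-h$ be good at $\theta_0$, and suppose $|D(\theta_0)|\le e^{-ch}$. Then $D$ has a unique zero $\theta_*$ in $|\theta-\theta_0|\le\rho$. This zero is simple and lies within $e^{-ch}$ of $\theta_0$. Equation (5) holds on this interval, with center $\theta_*$ and depth $|Y|$, where*

$$Y=\Delta(B)-\Delta(A)+\chi,\qquad|\chi|\le2\ell+1 . \tag{14}$$

*Moreover, $x_1+x_2$ is constant there up to $o(1)$, and equals $(\gamma_1+\gamma_2)n+O(\ell\sqrt n)$.*

*Proof.* By (11), every $X_r$ of every segment on either side changes by $o(1)$ on the interval. Both sides are deep, so the top singular vectors of their exterior powers are well separated and inherit the derivative bounds of (11). These vectors determine $u_A$ and $v_B$ up to signs, which we choose continuously. Hence $\|\kappa'\|\le Ce^{2\ell}$ and $\|\kappa''\|\le Ce^{4\ell}$.

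If $|D'(\theta_0)|\le e^{-15\ell}$, then $|D|\le e^{-33\ell}$ on the whole interval, which we have excluded. So $|D'(\theta_0)|>e^{-15\ell}$, and this dominates the variation $Ce^{4\ell}\rho$ of $D'$. The claims about $\theta_*$ follow, and

$$D=[1+o(1)]\,D'(\theta_*)(\theta-\theta_*).$$

On the interval, $|D|\le Ce^{-18\ell}$, while $D_N$ and $D_{N-2}$ have modulus at least $[1-o(1)]e^{-\ell}$. Sylvester's identity reads

$$D\,(e'\cdot\hat\kappa e')-UV=D_ND_{N-2}.$$

Therefore $|UV|=[1+o(1)]|D_ND_{N-2}|$. This bounds $\chi$ and shows that $Y$ is constant up to $o(1)$.

Because both sides are deep,

$$X_r(M)=X_r(A)+X_r(B)+\ln|D_r|+o(1),\qquad r=N,\ N-2 .$$

With (7) and (10), this gives the claim about $x_1+x_2$.

For $r=N-1$, divide $\Lambda^{N-1}(e^{x(B)}\kappa e^{x(A)})$ by $\|\hat A\|\|\hat B\|$. On the span of $e$ and $e'$ we keep

$$\mathsf H=\begin{pmatrix}D&e^{-\Delta(A)}U\\ e^{-\Delta(B)}V&0\end{pmatrix}.$$

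Every omitted entry is at most $e^{-ch}\max(e^{-\Delta(A)},e^{-\Delta(B)})$, which is $o(\|\mathsf H\|)$. Equation (7) now gives $e^{\Delta(M)}=[1+o(1)]\|\mathsf H\|^2/|\det\mathsf H|$. For a $2\times2$ matrix, this ratio plus its inverse equals the sum of the squared entries divided by $|\det\mathsf H|$. Hence

$$2\cosh\Delta(M)=[1+o(1)]\left[2\cosh Y+\frac{D^2e^{\Delta(A)+\Delta(B)}}{|UV|}\right].$$

This is (5) with $w^2=2|UV|e^{-\Delta(A)-\Delta(B)}/D'(\theta_*)^2$. By (10), $w=e^{-\gamma n/2+O(\ell\sqrt n)}$. ∎

The junction at a good cut is a local quantity. Let $S_1$ and $S_2$ be segments of length at least $h$ that adjoin the cut on the left and right. They are deep, and stability loses at most a factor $e^{\ell+1}$. Throughout the interval, their junction therefore agrees with $\kappa$ up to signs and an error $e^{-ch}$. Condition 2 of stability then gives, with a constant sign,

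$$D_{N-1}(S_2S_1)=\pm\|\hat S_1e\|\,\|\hat S_2^{T}e\|\,\big[D+O(e^{-ch})\big]. \tag{15}$$

**Zeros of blocks.** Partition the chain into blocks of $b$ scatterers, with an independent uniform offset, and keep the blocks in the middle third. For a block $\beta$, let $f_\beta$ be $D_{N-1}$ of its transfer matrix. Assign a cut to each zero $\theta_p$ of $f_\beta$ as in (13). Compute $\chi_p$ from the junction of the two parts $W_-$ and $W_+$ of the block.

Put $t_0=\sqrt{\ln n}$ and $\delta=e^{-20t_0}$. Call the zero *isolated* if no other zero of $f_\beta$ lies within $\delta$ of it. Call it *regular* if it is isolated, $|\chi_p|\le3\ell$, and its cut is at least $h$ from both ends of the block. These properties depend only on the block.

The mean number of non-isolated zeros per block is at most $e^{-t_0/2}$. To see this, note first that by (13) the zeros whose cut is not $t_0$-stable within the block have mean number at most $Cb^4e^{-\alpha t_0}$. At any other zero, use (11). A second zero within $\delta$ would force

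$$\frac{|f_\beta|}{\|\hat W_-e\|\,\|\hat W_+^{T}e\|}\le Ce^{6t_0}\delta^2\le e^{-33t_0}$$

on an interval of length $\delta$. At each frequency this ratio is distributed as $|D_{N-1}(\kappa)|$. There are $b$ cuts and at most $Cb$ zeros, so (12) bounds this contribution by $Cb^2e^{-8t_0}$.

By (13), zeros whose cut is within $h$ of a block end have mean number $O(h)$. For the remaining zeros, a good cut implies $|\chi_p|\le3\ell$, by (15) and the Lemma. Since the model is stationary in $\theta$, regular zeros have the uniform mean density $[1+o(1)]\zeta b$ per block.

For each regular zero, set

$$Y_p=\Delta(B)-\Delta(A)+\chi_p ,$$

where $A$ and $B$ are the two sides of the whole sample at its cut, evaluated at $\theta_p$. Up to negligible probability, all these cuts are good. By (15) and the Lemma, each regular zero then produces a dip of the form (5), centered within $e^{-ch}$ of $\theta_p$ and of depth $|Y_p|+o(1)$. The centers and depths of these dips are the points of Theorem 2(b).

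**Poisson statistics.** We show that the points $(\theta_p,Y_p)$ converge to a Poisson process of intensity $(\zeta/2\gamma)\,d\theta\,dY$. Passing to $|Y|$ then gives (4).

It suffices to prove convergence of every factorial moment. We test the $k$th one against $\prod_iu_i(\theta_i)F_i(Y_i)$, with bounded $u_i\ge0$ and smooth, compactly supported $F_i\ge0$.

A $k$-tuple of zeros lies in at most $k$ blocks. We first fix the contents of these blocks, which fixes the $\theta_i$, and then sum over the positions of the blocks. All other scatterers remain independent. There are at most $Cb^k$ tuples for given contents, so errors of order $n^{-c}$ are harmless.

*Step 1: positions.* Take an independent background chain, and replace its blocks at the chosen positions by the fixed ones. Let $Y_i^0(j)=\Delta(B)-\Delta(A)$ at cut $j$ and frequency $\theta_i$ in the background. Up to negligible probability, for all positions,

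$$Y_i=Y_i^0(j_i)+O(b), \tag{16}$$

where $j_i$ is the position of the block containing the $i$th zero. Indeed, split both chains at the ends of these blocks. Multiplying by a block changes $X_r$ by at most $Cb$. Multiplying by a background piece adds its $X_r$ up to $O(\ell)$, because that piece begins with an independent Haar rotation.

Equations (8)–(10) also give

$$Y_i^0(j')-Y_i^0(j)=-2\gamma(j'-j)+O\big(\ell\sqrt{|j'-j|}\big),\qquad Y_i^0(\lfloor n/2\rfloor)=O(\ell\sqrt n). \tag{17}$$

Thus at most $C$ choices of positions put all $Y_i$ in a given bounded set. Moreover, $|Y_i|\le Cn^{1/4}$ requires $|j_i-n/2|\le C\ell\sqrt n$.

*Step 2: smoothing.* Suppose the $\theta_i$ are $\delta$-separated modulo $\pi$. We claim that there is $\sigma=n^{1/2-o(1)}$ such that, for $F=\prod_iF_i$, $|z|\le n$ and any positions,

$$\mathbb EF(Y)\le C\sigma^{-k},\qquad|\mathbb EF(Y+z)-\mathbb EF(Y)|\le C|z|\,\sigma^{-k-1}, \tag{18}$$

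up to negligible errors.

In the last quarter of the sample, select $m\ge cn/h$ groups $G_a$ of $k$ consecutive scatterers. Separate them from each other and from the end by at least $h$ scatterers. For each $i$, write $B=S_mG_mS_{m-1}\cdots G_1S_0$ at frequency $\theta_i$.

Up to negligible probability, every $S_a$ is deep; for $S_0$ this follows by the splitting used in Step 1. By (9), all minors $D_r(v_{S_a}G_au_{S_{a-1}})$ also exceed $e^{-\ell}$ in modulus. Expand each $\Lambda^rS_a$ into its rank-one part and a remainder, as in the avalanche principle [15]. Each remainder gains a factor $e^{-ch}$ and loses at most $Ce^{2\ell}$ at its two ends. With negligible error,

$$\Delta(B)=\sum_a\Delta(S_a)+\sum_a\Theta(v_{S_a}G_au_{S_{a-1}}),\qquad\Theta=\ln\left|\frac{D_{N-1}^2}{D_ND_{N-2}}\right| .$$

Conditionally on all scatterers outside the groups, $Y$ is therefore a constant vector plus $m$ independent vectors. Each of these has the form $\vec\Theta=\big(\Theta(v_iG(\theta_i)u_i)\big)_{i\le k}$, with fixed $u_i,v_i\in K$.

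Write each scatterer as an element of $K$ times $e^{Z}$, where $Z$ is a complex symmetric matrix acting by $\psi\mapsto Z\bar\psi$. The matrix $R_\theta$ commutes with $K$, and conjugation by it multiplies $Z$ by $e^{2i\theta}$. So in law, jointly in $\theta$,

$$G(\theta)=\kappa_0R_{k\theta}\exp\big(e^{-2i(k-1)\theta}Z_{k-1}\big)\cdots\exp(Z_0).$$

Here $\kappa_0$ is Haar distributed, and the $Z_a$ are independent with densities bounded below near $0$.

With probability at least $1/2$ over $\kappa_0$, all minors entering $\vec\Theta$ exceed $c$ in modulus at $Z=0$. Then $\vec\Theta$ has bounded first and second derivatives near $Z=0$, and its differential there is

$$d\Theta_i=\mathcal L_i\Big(\sum_ae^{-2ia\theta_i}Z_a\Big).$$

The real-linear forms $\mathcal L_i$ have norm at least $c$, because $\Theta(ge^{x})=\Theta(g)+x_2-x_1$ for diagonal $e^x$. The Vandermonde matrix $(e^{-2ia\theta_i})$ has an inverse of norm at most $C\delta^{-k}$.

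For any $\xi\in\mathbb R^k$ there is thus a direction in which the derivative of $\xi\cdot\vec\Theta$ lies between $c\delta^k|\xi|$ and $C|\xi|$, throughout a cube of side $c\delta^k$. Integrating along this direction inside the cube gives

$$|\mathbb Ee^{i\xi\cdot\vec\Theta}|\le1-\delta^{C}\min(|\xi|^2,1).$$

The product over the $m$ groups is at most $\exp[-\sigma^2\min(|\xi|^2,1)]$, with $\sigma^2=m\delta^C=n^{1-o(1)}$. Fourier inversion of $F$ proves (18).

*Step 3: moments.* Consider first the tuples in which two zeros from different blocks lie within $\delta$ of each other. By independence and stationarity, their mean number is at most $Cb^k\delta$. By Step 1, their total contribution is $O(b^k\delta)\to0$.

All other tuples are $\delta$-separated, because regular zeros are isolated. If two zeros share a block, only $n^{(k-1)/2+o(1)}$ choices of positions matter. By (18), these tuples contribute $n^{-1/2+o(1)}$.

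For tuples in distinct blocks, put $Q=n^{1/4}$ and replace each $F_i$ by

$$F_i^Q(Y)=Q^{-1}\int_0^QF_i(Y+z)\,dz .$$

By (18), the error summed over positions is at most $n^{k/2+o(1)}Q\sigma^{-k-1}=n^{-1/4+o(1)}$.

The function $F_i^Q$ equals $Q^{-1}\int F_i$ on an interval of length $Q-O(1)$, and it is supported within $O(1)$ of that interval. By (16) and (17), $[1+o(1)]Q/(2\gamma b)$ positions put $Y_i$ in this interval. Excluding coincident positions changes the total by a relative amount $O(b/Q)$. The sum over positions is therefore

$$[1+o(1)]\prod_i\frac{1}{2\gamma b}\int F_i .$$

Averaging over the contents of the independent blocks supplies the factors $[1+o(1)]\zeta b\int u_i$. The factorial moment tends to

$$\prod_i\frac{\zeta}{2\gamma}\int u_i\int F_i ,$$

as required.

**Absence of other dips.** Fix $y$ and put $y'=y+1/2$. Up to negligible probability, $\Delta(0)>y'$. Every component of $\{\Delta<y'\}$ then ends at a crossing $\theta_c$ of the level $y'$, and this crossing has a good cut $j$.

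The cut is at least $h$ from both ends of the sample, since otherwise (10) would give $\Delta(M)\ge\gamma n/2$. By (7) and (8),

$$y'\ge\Delta(A)+\Delta(B)+2\ln|D| ,$$

so $|D|\le e^{-cn}$. The Lemma applies and gives $|Y|\le y'+o(1)$. In particular $|\Delta(A)-\Delta(B)|\le3\ell$, which places $j$ in the middle third.

By (17), at most $C\ell^2$ cuts satisfy this last inequality at a fixed frequency. The block offset is independent and uniform. By (13), the mean number of crossings whose cut is within $2h$ of a block end is therefore at most $C\ell^2h/b\to0$.

For every other crossing, let $\beta$ be the block containing $j$. By (15) and the Lemma, $f_\beta$ changes sign, and it has a zero $\theta_p$ within $e^{-ch}$ of $\theta_c$. We check that this zero is regular.

Its own cut $j'$ is good, and we claim that $|j'-j|\le h$. Otherwise the two segments $S_1,S_2$ of length $h$ that adjoin $j$ lie on the same side of $j'$. Stability of $j'$ then gives

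$$X_{N-1}(S_2S_1)\ge X_{N-1}(S_1)+X_{N-1}(S_2)-\ell .$$

But these segments are deep, and their junction has $|D_{N-1}|\le e^{-ch}$ at $\theta_p$. The left side therefore falls short of the sum by at least $ch$, a contradiction. So $j'$ is at least $h$ from both block ends.

The parts of the sample on the two sides of $\beta$ have values of $\Delta$ that agree to $O(b)$ at $\theta_p$. By Step 1 with $k=1$, the mean number of non-isolated zeros with this property is at most $Ce^{-t_0/2}\to0$. Hence, with probability tending to one, every crossing belongs to a regular zero.

By (5), $\Delta$ is large at the edges of that zero's window. The whole component of $\{\Delta<y'\}$ thus lies inside the window, and the depth is at most $y'+o(1)$. Finally, $\Delta\le\gamma n+o(n)$ in the window, so $x_1\ge\gamma_1n-o(n)$ and $\tau_1\tau_2=[16+o(1)]e^{-2(x_1+x_2)}$. This completes the proof of Theorem 2. ∎
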